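\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\U}{\mathcal U}
\newcommand{\ii}{\mathbf i}
\newcommand{\one}{\mathbf 1}
\newcommand{\vfi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}

\title[Large deviations for the Teichm\"uller flow]
{A Short Proof of the Large Deviations Bound for the Teichm\"uller Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37D40, 37A50, 37E05, 60F10}
\keywords{Teichm\"uller flow, large deviations, zippered rectangles,
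suspension flows}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ara\'ujo and Bufetov on
exponential large deviations for the Teichm\"uller flow on the moduli
space of abelian differentials. The bound is deduced from the ergodic
theorem by one moment inequality, and it holds for every bounded
observable that is continuous almost everywhere. No thermodynamic
formalism, transfer operator or rate of mixing is used. The symbolic
coding and the recurrence estimate that we need are proved in full.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Teichm\"uller flow}

Fix a genus at least two and a list $\kappa$ of orders of zeros. Let
$\HH$ be a connected component of the moduli space of abelian
differentials of area one with zeros of these orders. The Teichm\"uller
flow $g_t$ on $\HH$ replaces a differential $\omega$ by
$e^t\Re\omega+ie^{-t}\Im\omega$. By the theorem of Masur \cite{Ma} and
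Veech \cite{Ve}, it preserves an ergodic probability measure
$\mu_\kappa$ in the Lebesgue class of the period coordinates.

For a bounded function $\vfi$ of mean zero, the ergodic theorem shows
that the set where $|\int_0^T\vfi\circ g_t\,dt|\ge\eps T$ has measure
tending to zero. Athreya \cite{At} obtained exponential estimates for
the time spent outside certain large compact sets. Ara\'ujo and Bufetov
\cite{AB} proved exponential decay for bounded observables that are
H\"older in the sense of Veech. They adapt Young's variational method
\cite{Yo} to Gibbs measures on a countable shift, and pass to the flow
by estimating the number of laps. They also use the description of
$\mu_\kappa$ as a measure of maximal entropy \cite{BG} and the
exponential recurrence estimates of \cite{Bu,AGY}.

Other methods are now available for bounds of this kind. Towers with
exponential tails are treated through transfer operators in
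\cite{MN,RY}. Large deviation principles for countable Markov shifts and
their suspension flows are derived from thermodynamic formalism in
\cite{Ta,IJV}. Deviations along individual Teichm\"uller discs are
studied in \cite{A+}, using equidistribution theorems for the action of
$\mathrm{SL}(2,\RR)$.

Our aim is to prove the theorem of \cite{AB} (see Theorem~\ref{thm:A})
without these tools. About the flow we quote only its ergodicity and the
classical construction of zippered rectangles, which we now recall.

\subsection{Zippered rectangles}\label{sec:zip}

We use the labelled notation of \cite{MMY} and \cite[Section 3]{AGY}.
Write $\RR^m_+$ for the open positive cone, $|\cdot|$ for the
$\ell^1$-norm and $A^*$ for the transpose of $A$.

A \emph{permutation} $\pi$ is a pair of rows, top and bottom, each
listing the letters $1,\dots,m$. It is assumed irreducible: for no
$0<k<m$ do the first $k$ letters of the two rows form the same set. For
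$\tau\in\RR^m$ and a letter $\alpha$, put
\[
h^+_\alpha=\sum_{\substack{\beta\text{ before }\alpha\\
\text{in the top row}}}\tau_\beta,\qquad
h^-_\alpha=-\sum_{\substack{\beta\text{ before }\alpha\\
\text{in the bottom row}}}\tau_\beta,\qquad
h_\alpha=h^+_\alpha+h^-_\alpha .
\]
These linear forms determine $\tau$, because no letter is last in both
rows. Let $K(\pi)$ be the open cone on which $h_\alpha^\pm>0$ whenever
the defining sum is not empty. A \emph{zippered rectangle} is a triple
$(\pi,\la,\tau)$ with $\la\in\RR^m_+$ and $\tau\in K(\pi)$. Its area is
$\langle\la,h\rangle$. Set
$P^t(\pi,\la,\tau)=(\pi,e^t\la,e^{-t}\tau)$.

In a step of \emph{Rauzy induction} the last letters of the two rows
\emph{compete}. The one with the larger $\la$-coordinate, say $\alpha$,
\emph{wins}; ties occur only on a null set. The loser $\beta$ is moved,
within the row in which it was last, to the place just after $\alpha$.
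Then $\la_\alpha$ and $\tau_\alpha$ are replaced by
$\la_\alpha-\la_\beta$ and $\tau_\alpha-\tau_\beta$. This defines a map
\[
\U(\pi,\la,\tau)=(\pi',A^{-1}\la,A^{-1}\tau),
\]
where $A$ is a nonnegative matrix of determinant one. It commutes with
$P^t$. We need two properties of this step.
\begin{itemize}
\item[(Z1)] For any $\tau\in\RR^m$, the step adds $h_\alpha$ to
$h^+_\beta$ if $\beta$ was last in the top row, and to $h^-_\beta$
otherwise. All the other forms $h^\pm$ keep their values.
\end{itemize}
Indeed, in the first case $h^+_\beta+\tau_\beta=\tau_\alpha-h^-_\alpha$,
so the new value $h^+_\alpha+\tau_\alpha-\tau_\beta$ equals
$h^+_\beta+h_\alpha$. The second case is symmetric. It follows that $h$
becomes $A^*h$, that the area is preserved, and that
$A^{-1}K(\pi)\subset K(\pi')$.
\begin{itemize}
\item[(Z2)] The map $\U$ is injective. The step leading to
$(\pi',\la',\tau')$ is determined by $\pi'$ and the ray $\RR_+\tau'$.
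\end{itemize}
Indeed, the coordinates of $\tau'$ add up to $h^+_\beta>0$ in the first
case and to $-h^-_\beta<0$ in the second, and each of the two moves on
permutations is invertible.

The moves $\pi\to\pi'$ are the arrows of a finite graph. Its components,
the \emph{Rauzy classes}, are strongly connected. For a path $w$, let
$A_w$ be the product of the matrices of its arrows, from left to right.
The path followed by $(\pi,\la)$ begins with a given path $w$ from $\pi$
exactly when $\la\in A_w\RR^m_+$. Every Rauzy class contains a path
whose matrix has all entries positive
\cite[Sections 1.2.3 and 1.2.4]{MMY}.

\subsection{From zippered rectangles to abelian differentials}

\begin{theorem}[Veech \cite{Ve}; see also {\cite[Section 3]{AGY}}]
\label{thm:veech}
There are a Rauzy class $\cR$ and a continuous map $\Phi$, from the
zippered rectangles of area one with $\pi\in\cR$ onto a subset of full
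measure of $\HH$, such that
\[
\Phi\circ\U=\Phi,\qquad \Phi\circ P^t=g_t\circ\Phi,
\]
and the numbers $\la_\alpha+i\tau_\alpha$ are local period coordinates
of $\Phi(\pi,\la,\tau)$.
\end{theorem}

A function $\vfi$ on $\HH$ is \emph{H\"older in the sense of Veech}
\cite{Bu,AB} if $\vfi\circ\Phi$ is H\"older, for a metric of Hilbert
type, on Veech's fundamental domain for $\U$. All we use about such a
function is that it is continuous almost everywhere, which is checked in
Section~\ref{sec:end}. Observables are taken to be Borel throughout.

\begin{maintheorem}\label{thm:A}
Let $\vfi:\HH\to\RR$ be bounded, with $\mu_\kappa(\vfi)=0$. Suppose that
$\vfi$ is H\"older in the sense of Veech or, more generally, continuous
at $\mu_\kappa$-almost every point. Then for every $\eps>0$
\[
\limsup_{T\to+\infty}\frac1T\log\mu_\kappa\Big\{z\in\HH:
\Big|\int_0^T\vfi(g_tz)\,dt\Big|\ge\eps T\Big\}<0 .
\]
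\end{maintheorem}

This contains the main theorem of \cite{AB}, where $\vfi$ is also
required to have a nonzero integral over some periodic orbit. The
variational bounds given in \cite{AB} for abstract shifts and suspension
flows are not needed here, and we do not reprove them.

\subsection{Symbolic coding}

Let $g_t$ be a continuous flow on a metric space $Y$, with an invariant
probability measure $\mu$. Let $X$ be a shift-invariant set of sequences
$(x_j)_{j\in\mathbb Z}$ over a countable alphabet, with the product
topology. Let $\sigma$ be the left shift and $\nu$ an invariant
probability measure on $X$. We say that continuous maps $\ii:X\to Y$ and
$r:X\to(0,\infty)$ form a \emph{good coding} of $(g_t,\mu)$ if the
following hold.
\begin{itemize}
\item[(C1)] We have $\ii(\sigma x)=g_{r(x)}\ii(x)$, and the map
$(x,t)\mapsto g_t\ii(x)$ sends the normalized restriction of
$\nu\times dt$ to $\{0\le t<r(x)\}$ to the measure $\mu$.
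\item[(C2)] There are $r_0,a>0$ and a function $\rho$ on the alphabet
such that $r_0\le r(x)\le\rho(x_0)$ and
$\int e^{a\rho(x_0)}\,d\nu<\infty$.
\item[(C3)] There is $C$ such that $\nu(E\cap E')\le C\nu(E)\nu(E')$
whenever $E$ depends only on $(x_j)_{j<0}$ and $E'$ only on
$(x_j)_{j\ge0}$.
\end{itemize}

\begin{proposition}\label{pr:coding}
The Teichm\"uller flow on $(\HH,\mu_\kappa)$ has a good coding.
\end{proposition}

The coding is by returns to a positive Rauzy path, an idea of Veech
\cite{Ve}. More refined versions are constructed in \cite{AGY,BG}. Since
we ask for no Markov property and no modulus of continuity, a short
direct proof is possible.

\subsection{Suspension flows}

Theorem~\ref{thm:A} follows from Proposition~\ref{pr:coding} and the
next result.

\begin{maintheorem}\label{thm:B}
Suppose that $(g_t,\mu)$ is ergodic and has a good coding. Let
$\vfi:Y\to\RR$ be bounded and continuous $\mu$-almost everywhere, with
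$\mu(\vfi)=0$. Then for every $\eps>0$
\[
\limsup_{T\to+\infty}\frac1T\log\mu\Big\{z\in Y:
\Big|\int_0^T\vfi(g_tz)\,dt\Big|\ge\eps T\Big\}<0 .
\]
\end{maintheorem}

Averaging $\vfi$ along the flow makes it small, and changes its ergodic
integrals by a bounded amount. We bound the contribution of one lap by a
small nonnegative function of $k$ consecutive symbols. We have no
control on $k$, but the smallness needed for exponential decay turns out
not to depend on $k$. Since the function is nonnegative, the number of
laps can be replaced by its trivial upper bound.

Arguments with long blocks are classical for mixing sequences; see
Schonmann \cite{Sc} and Bryc \cite{Br}. Block averages are also used in
\cite{A+}. The convexity step in Lemma~\ref{le:moment} is Hoeffding's
device for finitely dependent variables \cite{Ho}.

\subsection{Organization of the paper}

Section~\ref{sec:ld} proves Theorem~\ref{thm:B}.
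Section~\ref{sec:teich}, which is independent of it, proves
Proposition~\ref{pr:coding} and then deduces Theorem~\ref{thm:A}.

\section{Large deviations for flows with a good coding}\label{sec:ld}

We write $S_nF=\sum_{j=0}^{n-1}F\circ\sigma^j$.

\subsection{A moment inequality on the base}

\begin{lemma}\label{le:moment}
If $F:X\to[0,\infty)$ depends on $k$ consecutive coordinates, then for
all $n\ge1$
\[
\int\exp\Big(\frac1kS_{nk}F\Big)\,d\nu
\le\exp\Big(nC\int(e^F-1)\,d\nu\Big).
\]
\end{lemma}

\begin{proof}
Put $G=\sum_{j=0}^{n-1}F\circ\sigma^{jk}$ and $H=e^F-1\ge0$. Then
$S_{nk}F=S_kG$. By convexity of the exponential and invariance of $\nu$,
the left side is at most
\[
\int e^G\,d\nu=\int\prod_{j=0}^{n-1}(1+H\circ\sigma^{jk})\,d\nu .
\]
The factors depend on successive disjoint blocks of coordinates. If $W$
is the product of the first $j$ of them, (C3) gives
\[
\int W\,(1+H\circ\sigma^{jk})\,d\nu\le\big(1+C\nu(H)\big)\int W\,d\nu .
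\]
Hence $\int e^G\,d\nu\le(1+C\nu(H))^n\le e^{nC\nu(H)}$.
\end{proof}

\subsection{Reduction to a function of finitely many symbols}

We now prove Theorem~\ref{thm:B}. Assume $|\vfi|\le1$, fix $\eps>0$ and
put $\eta=a\eps r_0/2$. For integers $L\ge1$ let
\[
\vfi_L=\frac1L\int_0^L\vfi\circ g_s\,ds,\qquad
f_L(x)=\int_0^{r(x)}\big|\vfi_L(g_t\ii(x))\big|\,dt .
\]
Then $0\le f_L(x)\le\rho(x_0)$. Translating the interval $[0,T]$ by $s$
changes an ergodic integral of $\vfi$ by at most $2s$, so
\begin{equation}\label{eq:average}
\Big|\int_0^T\vfi(g_tz)\,dt\Big|\le L+\int_0^T|\vfi_L(g_tz)|\,dt .
\end{equation}

By the ergodic theorem, $\vfi_L\to0$ almost everywhere. By (C1) and
bounded convergence, $f_L\to0$ almost everywhere. By (C2) and dominated
convergence, we can fix $L$ such that
\[
C\int(e^{af_L}-1)\,d\nu<\eta .
\]

By (C1) and Fubini's theorem, for $\nu$-almost every $x$ the function
$\vfi$ is continuous at $g_t\ii(x)$ for almost every $t\ge0$. Since
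$\ii$ and $r$ are continuous, bounded convergence shows that $f_L$ is
continuous at each such $x$. Hence the functions
\[
x\mapsto\sup\{f_L(y):y\in X,\ y_j=x_j\text{ for }|j|\le l\},
\]
which are bounded by $\rho(x_0)$, decrease to $f_L$ almost everywhere as
$l\to\infty$. By dominated convergence again, one of them is a function
$F$ of $k=2l+1$ consecutive coordinates with
\begin{equation}\label{eq:F}
F\ge f_L\qquad\text{and}\qquad C\int(e^{aF}-1)\,d\nu<\eta .
\end{equation}

\subsection{The limit superior}

Given $T>0$, let $n=\lceil T/(kr_0)\rceil+1$. Then
$S_{nk}r(x)\ge r(x)+T$ for every $x$. So if $z=g_s\ii(x)$ with
$0\le s<r(x)$, inequality \eqref{eq:average} gives
\[
\Big|\int_0^T\vfi(g_tz)\,dt\Big|
\le L+S_{nk}f_L(x)\le L+S_{nk}F(x).
\]
Thus $z$ can lie in the deviation set only if $x$ lies in
$E_T=\{S_{nk}F\ge\eps T-L\}$. Apply Markov's inequality and
Lemma~\ref{le:moment} to $aF$. By \eqref{eq:F} and the choice of $\eta$,
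\[
\nu(E_T)\le\exp\Big(\eta n-\frac ak(\eps T-L)\Big)
\le e^{2\eta+aL}\,e^{-a\eps T/(2k)} .
\]
By (C1) and the Cauchy--Schwarz inequality, the deviation set has
$\mu$-measure at most
\[
\frac1{r_0}\int_{E_T}r\,d\nu
\le\frac{\|r\|_{L^2(\nu)}}{r_0}\,\nu(E_T)^{1/2}.
\]
The limit superior is therefore at most $-a\eps/(4k)$. This proves
Theorem~\ref{thm:B}.\qed

\section{Application to the Teichm\"uller flow}\label{sec:teich}

Let $\cR$ be the class given by Theorem~\ref{thm:veech}. Extend a path
with positive matrix to a loop $\gamma_1$, based at some $\pi_0\in\cR$.
Its matrix is still positive. Put $\gamma=\gamma_1\gamma_1$.

\subsection{A contracting loop}

The next lemma says that $\gamma$ is strongly positive in the sense of
\cite[Section 4]{AGY}.

\begin{lemma}\label{le:cone}
The matrix $A_\gamma^{-1}$ maps $\overline{K(\pi_0)}\setminus\{0\}$ into
$K(\pi_0)$.
\end{lemma}

\begin{proof}
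Let $\tau$ be a nonzero vector of $\overline{K(\pi_0)}$. Then
$h^\pm_\alpha\ge0$ for all $\alpha$, and $h\ne0$. By (Z1) the
$h^\pm_\alpha$ never decrease along a path, and all coordinates of $h$
are positive from the end of the first copy of $\gamma_1$ on. So it
suffices to show that each nonempty sum $h^\pm_\alpha$ is the one
modified by some arrow of $\gamma_1$. If it were not, (Z1) would give
$h^\pm_\alpha(A_{\gamma_1}y)=h^\pm_\alpha(y)$ for all $y\in\RR^m$. When
$y$ is the $\alpha$th basis vector, the right side vanishes and the left
side does not.
\end{proof}

\subsection{The exponential tail}

The argument of this subsection is a version of Kerckhoff's \cite{Ke};
see also \cite[Appendix A]{AGY}.

For $\pi\in\cR$ and $q\in\RR^m_+$, let $\PP_{\pi,q}$ be the law of the
Rauzy path of $(\pi,\la)$ when $\la$ is uniformly distributed in the
simplex $\{\la\in\RR^m_+:\langle\la,q\rangle<1\}$. This simplex has
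volume $1/(m!\prod_\alpha q_\alpha)$, so the path begins with $w$ with
probability $\prod_\alpha q_\alpha/(A_w^*q)_\alpha$. Consequently, if we
replace $q$ by $A^*q$ at each step, the pair $(\pi,q)$ is a Markov chain
with the following rule:
\begin{quote}
when $\alpha$ and $\beta$ compete, $\beta$ loses with probability
$q_\beta/(q_\alpha+q_\beta)$, and then $q_\beta$ is replaced by
$q_\alpha+q_\beta$.
\end{quote}
Let $M_n$ be the largest coordinate of $q$ at time $n$. Clearly
$M_n\le M_{n+1}\le2M_n$ and $M_n\to\infty$. Let $N$ be the first time at
which the path has completed a copy of $\gamma$, and put
$M_\infty=\infty$.

\begin{lemma}\label{le:tail}
There is $a>0$ such that the expectation of $(M_N/M_0)^a$ under
$\PP_{\pi,q}$ is bounded uniformly in $(\pi,q)$.
\end{lemma}

\begin{proof}
Scale $q$ so that $M_0=1$. Call a letter \emph{big} once its coordinate
is at least $1$. There is a big letter at time $0$, and a letter that
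loses to a big one becomes big. For each permutation in $\cR$, choose a
path that starts there and ends with $\gamma$. Let $\ell$ bound the
lengths of these paths.

\smallskip
\emph{Claim.} Suppose that $M\le D$ at the current state. With
probability at least $\frac12(2^\ell D)^{-\ell}$, the chain completes
$\gamma$ or gains a new big letter while $M$ is still at most
$2^{\ell+2}D$.
\smallskip

First require the chain to follow the chosen path for as long as both
competitors are big. Each such step has probability at least
$(2^\ell D)^{-1}$. If the whole path is traversed, we are done.
Otherwise we reach a state with $M\le2^\ell D$ at which one of the
competitors lies outside the set $B$ of big letters. Start again from
this state, with $B$ fixed.

The winner of a step competes in the next one. So, up to and including
the first win by a letter of $B$, every step involves a letter outside
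$B$. In particular, a new big letter has appeared by the time of that
win. Let $Z=\prod_{\beta\in B}q_\beta$ before that win, and $Z=0$
afterwards. A step between two letters outside $B$ leaves $Z$ unchanged.
A step between $\beta\in B$ and $\alpha\notin B$ multiplies $Z$ by
$(q_\alpha+q_\beta)/q_\beta$ with the reciprocal probability, and by $0$
otherwise. Thus $Z$ is a nonnegative martingale.

By Doob's maximal inequality, with probability at least $\frac12$ the
value of $Z$ never doubles. On this event $M\le2^{\ell+1}D$ as long as
there is no new big letter. Since $M_n\to\infty$, a new big letter does
appear, and at that step $M\le2^{\ell+2}D$. This proves the claim.

At most $m-1$ new big letters can appear. Applying the claim at most $m$
times, we find $p>0$ such that, for all $(\pi,q)$,
\[
\PP_{\pi,q}(M_N\le D_0M_0)\ge p,\qquad D_0=2^{m(\ell+2)} .
\]
Now restart the chain each time $M$ exceeds $D_0$ times its value at the
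previous start. Between two starts, $M$ grows by a factor at most
$2D_0$. The Markov property gives
\[
\PP_{\pi,q}\big(M_N>(2D_0)^jM_0\big)\le(1-p)^j\qquad(j\ge0),
\]
so any $a>0$ with $(2D_0)^a(1-p)<1$ will do.
\end{proof}

\subsection{The coding}

We prove Proposition~\ref{pr:coding}. Let
\[
U=\{u\in A_\gamma\RR^m_+:|u|=1\},\qquad
V=\{v\in K(\pi_0):|h(v)|=1\}.
\]
As $A_\gamma$ is positive, the coordinates of all $u\in U$ are bounded
below by some $c>0$. The set $V$ is bounded, because
$0\le h^\pm_\alpha\le1$ on it. On $U\times V$ we have
\begin{equation}\label{eq:density}
c\le\langle u,h(v)\rangle\le1 .
\end{equation}
Let $\Sigma$ be the set of zippered rectangles $(\pi_0,\la,\tau)$, of
any area $s$, with $\la\in A_\gamma\RR^m_+$. We use coordinates
$(s,t,x)$ on $\Sigma$, where $t\in\RR$ and $x=(u,v)\in U\times V$,
defined by
\[
\la=e^tu,\qquad \tau=\frac{se^{-t}v}{\langle u,h(v)\rangle}.
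\]
With suitably normalized Lebesgue measures $du$ and $dv$, polar
coordinates in $\la$ and in $\tau$ give
\begin{equation}\label{eq:volume}
d\la\,d\tau=s^{m-1}\,ds\,dt\,\frac{du\,dv}{\langle u,h(v)\rangle^m}.
\end{equation}
Let $\nu$ be the probability measure on $U\times V$ proportional to the
last factor. By \eqref{eq:density}, \emph{$\nu$ lies between two
positive multiples of the product measure $du\,dv$.}

\smallskip
\emph{Condition} (C2). The path of $(\pi_0,u)$ begins with $\gamma$. Let
$w=w(x)$ be the part of this path that precedes the start of the next
copy of $\gamma$; copies are allowed to overlap. Put
\[
r(x)=-\log|A_w^{-1}u|,\qquad
\rho(w)=\log\max_\alpha(A_w^*\one)_\alpha ,
\]
where $\one=(1,\dots,1)$. The first step subtracts at least $c$ from
$|u|$, so $r\ge c$. Also
$1=\langle A_w^{-1}u,A_w^*\one\rangle\le e^{\rho(w)-r}$, so
$r\le\rho(w)$. The law of the path under $\nu$ is at most a constant
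times $\PP_{\pi_0,\one}$. Apply Lemma~\ref{le:tail} to this chain after
its first step. It shows that $w$ is finite almost everywhere and that
$\int e^{a\rho(w)}\,d\nu<\infty$.

\smallskip
\emph{Condition} (C1). The first return map of $\U$ to $\Sigma$ has the
form
\[
(s,t,x)\mapsto(s,\,t-r(x),\,\sigma x),
\]
and this defines $\sigma$. The return map is injective by (Z2), and it
preserves $d\la\,d\tau$. By \eqref{eq:volume}, $\sigma$ is injective and
preserves $\nu$. As $\nu$ is finite, $\sigma$ is a bijection of an
invariant set $X\subset U\times V$ of full measure.

Let $\ii(x)$ be the image under $\Phi$ of the point with coordinates
$(1,0,x)$. Theorem~\ref{thm:veech} gives
$\ii(\sigma x)=g_{r(x)}\ii(x)$. The normalized image of $\nu\times dt$
in (C1) is therefore $g_t$-invariant. It is absolutely continuous,
because $\Phi$ is given by period coordinates. By ergodicity it equals
$\mu_\kappa$.

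\smallskip
\emph{Condition} (C3). Define the symbols of $x$ by $x_j=w(\sigma^jx)$,
$j\in\mathbb Z$. They belong to the countable alphabet of finite paths.
The symbols with $j\ge0$ are functions of $u$. By (Z2), the backward
Rauzy path of $x$ is a function of $v$. The symbols with $j<0$ are
obtained by cutting this backward path at the starting points of the
copies of $\gamma$. Such a copy may extend past time $0$, but only into
the initial segment of the forward path, which is $\gamma$ for every
$x$. So these symbols are functions of $v$. Since $\nu$ is comparable to
$du\,dv$, condition (C3) follows.

\smallskip
\emph{Continuity.} We use Birkhoff's theorem \cite{Bi} on open convex
cones whose closures contain no line. A linear map of one such cone into
another does not increase Hilbert distances. If it maps every nonzero
vector of the closed cone into the open one, then its image has finite
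diameter and it contracts distances by a factor less than one. The
latter applies to $A_\gamma$ on $\RR^m_+$ and, by Lemma~\ref{le:cone},
to $A_\gamma^{-1}$ on $K(\pi_0)$.

The points of $X$ whose symbols agree with those of $x$ for $|j|\le n$
satisfy
\[
u\in A_{x_0\cdots x_n}\RR^m_+,\qquad
v\in A_{x_{-n}\cdots x_{-1}}^{-1}K(\pi_0).
\]
A copy of $\gamma$ starts at the beginning of each $x_j$. So the number
of disjoint copies of $\gamma$ in each of these two paths tends to
infinity with $n$, and the Hilbert diameters of the two cones tend to
zero. Hence the symbols determine $(u,v)$, and do so continuously. We
may thus identify $X$ with a set of sequences. Then $\sigma$ is the
shift, and $\ii$ and $r(x)=-\log|A_{x_0}^{-1}u|$ are continuous. This
proves Proposition~\ref{pr:coding}.\qed

\subsection{Proof of Theorem~\ref{thm:A}}\label{sec:end}

The measure $\mu_\kappa$ is ergodic, so Proposition~\ref{pr:coding} and
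Theorem~\ref{thm:B} give the result for every bounded $\vfi$ of mean
zero that is continuous almost everywhere. It remains to check that this
covers the functions that are H\"older in the sense of Veech.

The metric of \cite{Bu,AB} is written in the coordinates
$(\la,\delta)$, which are our $(\la,-\tau)$ up to numbering of the
letters. The distance between two points is the logarithm of the largest
divided by the smallest of finitely many ratios. Each ratio compares the
absolute values of a fixed linear form at the two points. A constant is
added if the permutations differ, or if the signs of one specified form
differ. So, at any point off finitely many hyperplanes, Euclidean
convergence implies convergence in this metric.

Thus $\vfi\circ\Phi$ is continuous at almost every interior point of
Veech's fundamental domain. This domain has null boundary, and its image
has full measure in $\HH$ \cite{Ve}. Being given by period coordinates,
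$\Phi$ is open and sends null sets to null sets. Hence $\vfi$ is
continuous $\mu_\kappa$-almost everywhere.\qed

\end{document}
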